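\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\Index}{\operatorname{Index}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}

\title[Local approximation, direct limits and the Rohlin property]
{Local approximation and direct limits for inclusions of $C^*$-algebras with the Rohlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
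Let $A\supset P$ be an inclusion of unital $C^*$-algebras with a finite Watatani index and the Rohlin property. We prove that $P$ is locally approximated by copies of corners of $A$. Hence local approximation by building blocks passes from $A$ to $P$ with no semiprojectivity assumption. We then show that the corresponding statement for direct limits is false. Every nontrivial finite group has actions with the Rohlin property on:
\begin{itemize}
\item a type I AH algebra, with base spaces of the least possible dimension two, whose fixed point algebra is not even approximately subhomogeneous (ASH);
\item an AH algebra of real rank zero and no dimension growth whose fixed point algebra is not AH.
\end{itemize}
In particular, a separable locally subhomogeneous $C^*$-algebra need not be ASH, and the class of ASH algebras is not closed under countable direct limits.
\end{abstract}

\maketitle

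\section{Introduction}

In \cite{OP}, H.~Osaka and N.~C.~Phillips studied finite group actions with the Rohlin property in the sense of M.~Izumi \cite{Izumi}. They approximated the crossed product locally by matrix algebras over corners of the original algebra, and deduced that many classes of direct limits of semiprojective building blocks are closed under such crossed products. L.~Santiago \cite{Santiago} treated the nonunital case.

In \cite{OKT}, H.~Osaka, K.~Kodaka and T.~Teruya defined the Rohlin property for an inclusion $A\supset P$ with a finite Watatani index. Their permanence theorem \cite[Theorem 5.7]{OKT} says that local approximation by a flexible class $\mathcal C$ passes from $A$ to $P$. Flexibility requires the algebras in $\mathcal C$ to be semiprojective, and this is used to lift a homomorphism from a building block into $P^\infty$. S.~Barlak and G.~Szab\'o \cite{BS} later showed that these inclusions are sequentially split and obtained many more permanence properties; see also E.~Gardella \cite{Gardella} for compact groups. Their results on direct limit decompositions still assume weak semiprojectivity, which fails for $C(S^2)$.

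We determine what happens without semiprojectivity.
\begin{itemize}
\item The local statement remains true. The algebra $P$ is locally approximated by copies of corners of $A$ (Theorem \ref{thm:corner}). So local approximation by any class closed under corners passes from $A$ to $P$ (Theorem \ref{thm:local}).
\item The direct limit statement becomes false. For every nontrivial finite group $G$ there is a Rohlin action on a type I AH algebra $A$, with base spaces of dimension at most two, such that $A^G$ and $A\rtimes G$ are not ASH (Theorem \ref{thm:ASH}). No such example exists in dimension one (Remark \ref{rmk:dim}).
\item The class of AH algebras is not preserved even under the assumptions of real rank zero and no dimension growth (Theorem \ref{thm:RR0}). For simple algebras it is preserved under these assumptions by \cite{OP}, so simplicity cannot be omitted there.
\end{itemize}
The first result extends \cite[Theorem 3.2]{OP} from finite groups to all inclusions with the Rohlin property. Its new ingredient is that a Rohlin projection lifts to projections satisfying the Jones relation exactly.

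In \cite{DE}, M.~Dadarlat and S.~Eilers constructed split quasidiagonal extensions of AH algebras which are locally homogeneous but not AH. Our fixed point algebras are extensions of the same kind, and the obstruction in Theorem \ref{thm:RR0} is a version of theirs. The obstruction in Theorem \ref{thm:ASH} is different, and it excludes all subhomogeneous building blocks. It combines the Toeplitz index with the behaviour of the Bott class under approximate representations, an idea which goes back to T.~Loring \cite{Loring}. It yields a locally subhomogeneous algebra which is not ASH (Corollary \ref{cor:ASH}). We know of no earlier example of this. The recent example of Z.~Liu and T.~Zhang \cite[Theorem C]{LZ}, for instance, is not locally subhomogeneous.

Section \ref{sec:pre} fixes notation and contains two lemmas on $K$-theory. In Section \ref{sec:jones} we lift Rohlin projections to Jones projections. In Section \ref{sec:ex} we construct the actions. In Section \ref{sec:main} we prove the permanence theorem and show that it fails for direct limits.

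\section{Preliminaries}\label{sec:pre}

\subsection{Watatani index and the Rohlin property}

Let $A\supset P$ be a unital inclusion with a conditional expectation $E\colon A\to P$. A \emph{quasi-basis} is a finite family $(u_i,v_i)$ in $A\times A$ with $a=\sum u_iE(v_ia)=\sum E(au_i)v_i$ for all $a\in A$. If one exists, $E$ has a \emph{finite index} $\Index E=\sum u_iv_i$. We use the following facts from \cite{Watatani}; see also \cite[Remarks 2.2 and 2.3]{OKT}.

The index is a positive invertible central element of $A$, and we write $\lambda=(\Index E)^{-1}$. The basic construction $B$ contains $A$ and a projection $e_P$ which commutes with $P$ and satisfies $e_Pae_P=E(a)e_P$ for $a\in A$. There is a conditional expectation $\hat E\colon B\to A$ of finite index with $\hat E(ae_Pa')=\lambda aa'$. There is $\delta>0$ such that $\hat E(z)\ge\delta z$ for all positive $z\in B$. In particular,
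\begin{equation}\label{eq:PP}
\|\hat E(z)\|\ge\delta\quad\text{for every nonzero projection } z\in B.
\end{equation}

Put $A^\infty=l^\infty(\N,A)/c_0(A)$ and $A_\infty=A^\infty\cap A'$. Let $E^\infty\colon A^\infty\to P^\infty$ be the map induced by $E$.

\begin{dfn}[{\cite[Definition 3.1]{OKT}}]
A conditional expectation $E$ of finite index has the \emph{Rohlin property} if there is a projection $e\in A_\infty$ such that $E^\infty(e)=\lambda$ and $x\mapsto xe$ is injective on $A$. We call $e$ a \emph{Rohlin projection}, and $A\supset P$ an inclusion with the Rohlin property.
\end{dfn}

In this case $\lambda=E^\infty(\lambda)=E(\lambda)$ belongs to $P$.

An action $\alpha$ of a finite group $G$ on $A$ has the \emph{Rohlin property} \cite{Izumi} if there are projections $e_g\in A_\infty$ with sum $1$ such that $\alpha_h(e_g)=e_{hg}$.

\subsection{Local approximation and direct limits}

A $C^*$-algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded by an integer. A \emph{homogeneous block} is an algebra $pM_s(C(Z))p$, where $p$ is a nonzero projection and the \emph{base space} $Z$ is compact and metrizable, but not necessarily connected. A unital $C^*$-algebra is \emph{AH} if it is a direct limit of a sequence of homogeneous blocks. It is \emph{ASH} if it is a direct limit of a sequence of subhomogeneous algebras.

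Both kinds of building block pass to nonzero quotients. So a unital AH or ASH algebra is the closure of an increasing union of unital subalgebras $T_k$ of the corresponding kind. Any projection is unitarily equivalent to one in some $T_k$, so the AH and ASH properties pass to nonzero corners.

\begin{dfn}
Let $\mathcal C$ be a class of unital $C^*$-algebras. A unital $C^*$-algebra $A$ is \emph{locally $\mathcal C$} if, for every finite set $\Omega\subset A$ and every $\varepsilon>0$, there is a unital subalgebra $T\subset A$ in $\mathcal C$ with $\operatorname{dist}(x,T)<\varepsilon$ for all $x\in\Omega$.
\end{dfn}

\subsection{$K$-theory and finite dimensional representations}

For $d\ge2$ we write $K_*(T;\Z_d)=K_*(T\otimes\mathcal O_{d+1})$. The reduction map $\rho\colon K_0(T)\to K_0(T;\Z_d)$ is part of the natural exact sequence
\[
K_0(T)\xrightarrow{\ d\ }K_0(T)\xrightarrow{\ \rho\ }K_0(T;\Z_d)\longrightarrow K_1(T)\xrightarrow{\ d\ }K_1(T).
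\]
Define
\[
I(T)=\{x\in K_0(T):\omega_*(x)=0\text{ for every finite dimensional representation }\omega\},
\]
and define $I(T;\Z_d)\subset K_0(T;\Z_d)$ in the same way. It suffices to test irreducible $\omega$. Every homomorphism $T\to T'$ maps $I(T)$ into $I(T')$ and $I(T;\Z_d)$ into $I(T';\Z_d)$. Homomorphisms are extended to matrix algebras without change of notation, and $\Tr$ is the unnormalized trace.

\begin{lem}\label{lem:limit}
Let $J$ be an ideal of a unital $C^*$-algebra $T$, and let $a,a'\in M_s(T)$ lift projections $e,f\in M_s(T/J)$ with $[e]-[f]\in I(T/J)$. Let $\omega_n$ be representations of $T$ of dimension at most $r$ such that $\|\omega_n(x)\|\to0$ for every $x\in J$. Then $\Tr\omega_n(a-a')\to0$.
\end{lem}

\begin{proof}
Regard each $\omega_n$ as a possibly nonunital homomorphism into $M_r$. The pointwise limit $\omega$ along any free ultrafilter is a homomorphism $T\to M_r$ which vanishes on $J$. Hence $\Tr\omega(a-a')=0$. So the bounded sequence $\Tr\omega_n(a-a')$ tends to $0$ along every free ultrafilter.
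\end{proof}

\begin{lem}\label{lem:block}
Let $T$ be a homogeneous block.
\begin{enumerate}
\item $K_0(T;\Z_d)=I(T;\Z_d)+\rho(K_0(T))$.
\item If $x\in K_0(T)$ and $\rho(x)\in I(T;\Z_d)$, then $x\in dK_0(T)+I(T)$.
\item Every tracial state on $T$ vanishes on $I(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=pM_s(C(Z))p$ with $p$ nowhere zero. Then $K_0(T)=K^0(Z)$, and the irreducible representations are the point evaluations $\omega_z$. For a class $y$, with or without coefficients, the function $z\mapsto(\omega_z)_*(y)$ is locally constant. Every locally constant function $Z\to\Z$ arises in this way from a class in $K^0(Z)$. This gives (1) and (2). Every tracial state is an integral of the normalized traces of the $\omega_z$, which gives (3).
\end{proof}

\section{Rohlin projections and Jones projections}\label{sec:jones}

Throughout this section $E\colon A\to P$ has a finite index and $\lambda\in P$. Thus $\lambda$ commutes with $A$ and with $e_P$. The first lemma says that the relation $E(f)=\lambda$ for a projection $f$ is stable.

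\begin{lem}\label{lem:stable}
Let $f\in A$ be a projection such that $h=\lambda^{-1}E(f)$ is invertible and $\|1-h^{-1}\|<\delta$, where $\delta$ is as in \eqref{eq:PP}. Then $fh^{-1}e_Pf=\lambda f$, and $\tilde f=h^{-1/2}fh^{-1/2}$ is a projection with $E(\tilde f)=\lambda$.
\end{lem}

\begin{proof}
Since $h\in P$, we have $E(\tilde f)=h^{-1/2}(\lambda h)h^{-1/2}=\lambda$. Put $w=\lambda^{-1/2}fh^{-1/2}e_P\in B$. Then
\[
w^*w=\lambda^{-1}E(\tilde f)e_P=e_P.
\]
So $ww^*=\lambda^{-1}fh^{-1}e_Pf$ is a projection, and $ww^*\le f$. The projection $f-ww^*$ satisfies
\[
\|\hat E(f-ww^*)\|=\|f(1-h^{-1})f\|<\delta,
\]
so it is zero by \eqref{eq:PP}. This is the first assertion. Applying $\hat E$ to it gives $fh^{-1}f=f$, and therefore $\tilde f^{\,2}=\tilde f$.
\end{proof}

The next lemma is essentially the computation in \cite[Proposition 2.6]{OKT}.

\begin{lem}\label{lem:corner}
Let $f\in A$ be a projection with $E(f)=\lambda$. Then $\psi_f(x)=\lambda^{-1}E(x)$ defines an isomorphism from $fAf$ onto the unital subalgebra $P\cap\{f\}'$ of $P$.
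\end{lem}

\begin{proof}
Lemma \ref{lem:stable} with $h=1$ gives $fe_Pf=\lambda f$. Hence, for $x\in fAf$,
\[
\lambda e_Px=e_Pxe_Pf=E(x)e_Pf.
\]
Applying $\hat E$, we get $x=\psi_f(x)f$. As $\psi_f$ preserves adjoints, we also have $x=f\psi_f(x)$. So $\psi_f$ is injective and takes values in $P\cap\{f\}'$. For $x,y\in fAf$,
\[
\psi_f(x)\psi_f(y)=\lambda^{-1}E(\psi_f(x)fy)=\lambda^{-1}E(xy)=\psi_f(xy).
\]
Finally, $\psi_f(qf)=q$ for $q\in P\cap\{f\}'$.
\end{proof}

\begin{thm}\label{thm:corner}
Let $A\supset P$ be an inclusion of unital $C^*$-algebras with the Rohlin property. Every Rohlin projection is represented by a sequence of projections $f_n\in A$ with $E(f_n)=\lambda$. The unital subalgebras $Q_n=P\cap\{f_n\}'$ satisfy
\[
Q_n\cong f_nAf_n\qquad\text{and}\qquad\lim_{n\to\infty}\operatorname{dist}(x,Q_n)=0\quad\text{for all }x\in P.
\]
\end{thm}

\begin{proof}
Represent the Rohlin projection by a sequence of projections $p_n\in A$. Then $h_n=\lambda^{-1}E(p_n)\to1$. By Lemma \ref{lem:stable}, for large $n$ the element $f_n=h_n^{-1/2}p_nh_n^{-1/2}$ is a projection with $E(f_n)=\lambda$, and $\|f_n-p_n\|\to0$. For the finitely many remaining indices take any one of these projections. Lemma \ref{lem:corner} gives $Q_n\cong f_nAf_n$.

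For $x\in P$ we have $x=\lambda^{-1}E(xf_n)$. Hence
\[
\|x-\psi_{f_n}(f_nxf_n)\|\le\|\lambda^{-1}\|\,\|xf_n-f_nx\|\longrightarrow0.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}

Fix a finite group $G$ of order $d\ge2$, with unit element $1$. We identify $M_d$ with $B(l^2(G))$. Let $e_{g,h}$ be its matrix units and $\ell$ the left regular representation.

\subsection{A Rohlin action associated with an arbitrary action}

Let $\eta$ be an action of $G$ on a separable unital $C^*$-algebra $C$. Define
\[
\theta\colon C\to C\otimes M_d,\qquad\theta(c)=\sum_{g\in G}\eta_g(c)\otimes e_{g,g},
\]
and
\[
P(C,\eta)=\{(x_n)\in l^\infty(\N,C\otimes M_d):\ x_n\to\theta(c)\text{ for some }c\in C\}.
\]
For such a sequence $x$ put $\kappa_n(x)=x_n$ and $\kappa_\infty(x)=c$. These are surjective homomorphisms, and $c\mapsto(\theta(c))_n$ is a section of $\kappa_\infty$. We identify the $K$-theory of $C\otimes M_d$ with that of $C$ by $c\mapsto c\otimes e_{1,1}$. Then
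\begin{equation}\label{eq:theta}
\lim_{n\to\infty}\kappa_n(x)=\theta(\kappa_\infty(x)),\qquad\theta_*=\sum_{g\in G}(\eta_g)_*.
\end{equation}

Let $F$ be the algebra of families $(x_{n,g})_{n\in\N,\,g\in G}$ in $M_d$ for which there is a diagonal matrix $x_\infty$ with $\lim_nx_{n,g}=x_\infty$ for all $g$. The families with $x_{n,g}=x_\infty$ for $n>k$ form a finite dimensional subalgebra $F_k$. The union of the $F_k$ is dense, so $F$ is AF. It is also subhomogeneous.

We regard $A=C\otimes F$ as the algebra of families in $C\otimes M_d$ with a common diagonal limit. Put $\beta_h=\eta_h\otimes\Ad\ell_h$, and let $G$ act on $A$ by
\[
\alpha_h(x)_{n,g}=\beta_h(x_{n,h^{-1}g}).
\]

\begin{prp}\label{prp:action}
With the above notation, the following hold.
\begin{enumerate}
\item The action $\alpha$ has the Rohlin property. The conditional expectation $E=d^{-1}\sum_g\alpha_g$ has index $d$ and has the Rohlin property.
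\item $A^\alpha\cong P(C,\eta)$ and $A\rtimes_\alpha G\cong M_d(P(C,\eta))$.
\item $P(C,\eta)$ is the closure of an increasing union of unital subalgebras isomorphic to $C\oplus(C\otimes M_d)^k$, $k\in\N$.
\end{enumerate}
\end{prp}

\begin{proof}
(1): For $h\in G$ define a projection $e_h^{(k)}\in A$ by
\[
(e_h^{(k)})_{n,g}=\begin{cases}\delta_{g,h}\,1&\text{if }n\le k,\\ 1\otimes e_{h,h}&\text{if }n>k.\end{cases}
\]
These projections are central in $C\otimes F_k$, their sum over $h$ is $1$, and $\alpha_g(e_h^{(k)})=e_{gh}^{(k)}$. So $\alpha$ has the Rohlin property. Write $e_h=e_h^{(1)}$. For $a\in A$,
\[
\sum_hd\,e_hE(e_ha)=\sum_{g,h}e_he_{gh}\alpha_g(a)=a,
\]
and similarly on the other side. Thus $(de_h,e_h)_{h\in G}$ is a quasi-basis, and $\Index E=d$.

List the $d$ projections $e_h^{(1)}$, then the $d$ projections $e_h^{(2)}$, and so on. This sequence defines a projection $e\in A_\infty$ with $E^\infty(e)=d^{-1}$. If $x\in A$ and $xe=0$, then $x=\sum_hxe_h^{(k)}\to0$ as $k\to\infty$. So $e$ is a Rohlin projection.

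(2): An element $x\in A$ is fixed if and only if $x_{n,g}=\beta_g(x_{n,1})$ for all $n$ and $g$. Its limit is then a $\beta$-invariant diagonal element, and these are exactly the elements $\theta(c)$. So $x\mapsto(x_{n,1})_n$ is an isomorphism from $A^\alpha$ onto $P(C,\eta)$.

Let $u_g\in A\rtimes_\alpha G$ be the implementing unitaries, and put $s=d^{-1}\sum_gu_g$ and $w=d^{1/2}e_1s$. Then $w^*w=s$ and $ww^*=e_1$. Hence $1$ is the sum of $d$ projections $e_g=u_ge_1u_g^*$, each equivalent to $s$. Since $s(A\rtimes_\alpha G)s=A^\alpha s\cong A^\alpha$, the second isomorphism follows.

(3): Take the sequences with $x_n=\theta(\kappa_\infty(x))$ for all $n>k$.
\end{proof}

\subsection{An action on a type I AH algebra}

Let $\D$ be the closed unit disc and $\T$ its boundary. Let $X$ be the two dimensional CW complex obtained by gluing $d$ copies of $\D$, indexed by $G$, along $\T$. An element of $C(X)$ is a family $f=(f_g)_{g\in G}$ in $C(\D)$ with a common restriction $f|_\T$.

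Let $S$ be the unilateral shift on $H_0=H^2(\T)$, and let $p=1-SS^*$. Let $N$ be a diagonal operator on $l^2(\N)$ whose eigenvalues form a dense subset of $\D$. Put $H=H_0\oplus\bigoplus_{g\in G}H_g$ with $H_g=l^2(\N)$, and define
\[
\sigma(f)=T_{f|_\T}\oplus\bigoplus_{g\in G}f_g(N),\qquad f\in C(X),
\]
where $T_{f|_\T}$ is the Toeplitz operator. Modulo the compact operators $\K$ on $H$, the map $\sigma$ is an injective unital homomorphism. Hence $C=\sigma(C(X))+\K$ is a separable unital $C^*$-algebra of type I, with $C/\K=C(X)$. The unitaries which fix $H_0$ and map $H_h$ identically onto $H_{gh}$ implement an action $\eta$ of $G$ on $C$. This action fixes $p$.

\begin{prp}\label{prp:toeplitz}
The algebra $C$ is a direct limit of the algebras $M_k\oplus C(X)$. Moreover, there is $b\in K_0(C)$ such that:
\begin{enumerate}
\item every character of $C/\K$ vanishes on the image of $b$;
\item $\sum_{g\in G}(\eta_g)_*(b)=[p]$.
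\end{enumerate}
\end{prp}

\begin{proof}
By \cite[Theorem 11.1]{BDF}, two essentially normal operators are unitarily equivalent modulo compact operators if they have the same essential spectrum and the same Fredholm index at each point outside it. The operators $S\oplus N$ and $N$ both have spectrum and essential spectrum equal to $\D$. So there is a unitary $U\colon H_0\oplus H_1\to H_1$ such that $U(S\oplus N)U^*-N$ is compact.

It follows that $U(T_{f|_\T}\oplus f(N))U^*-f(N)$ is compact for every $f\in C(\D)$. Indeed, both terms define unital homomorphisms into the Calkin algebra, and these agree on the coordinate function. Thus $C$ is isomorphic to the algebra generated by the compact operators and the operators $\bigoplus_gf_g(N)$, $f\in C(X)$.

In a suitable basis the latter operators are $\diag(f(x_1),f(x_2),\dots)$, where every tail of $(x_i)$ is dense in $X$. Together with the operators supported on the first $k$ basis vectors, they span an algebra isomorphic to $M_k\oplus C(X)$. These algebras increase and have dense union. This proves the first assertion.

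For a contraction $W$ put
\[
v(W)=\begin{pmatrix}W\\(1-W^*W)^{1/2}\end{pmatrix},\qquad R(W)=v(W)v(W)^*.
\]
Then $v(W)^*v(W)=1$, so $R(W)$ is a projection. Let $e_0=\diag(1,0)$. For $z\in\D$ the projection $R(z)$ has rank one, and $R(z)=e_0$ for $z\in\T$. Also $R(S)=e_0-\diag(p,0)$.

Let $J_0$ be the algebra of compact operators on $H_0$. For $g\in G$ let $J_g$ consist of the operators $f(N)$ on $H_g$, where $f\in C(\D)$ vanishes on $\T$. Extending operators by zero, we regard $J=J_0\oplus\bigoplus_gJ_g$ as a subalgebra of $C$.

Let $q_g\in e_0+M_2(J_g)$ be the projection which equals $R(N)$ on $H_g\oplus H_g$ and $e_0$ on the other summands. Put $b=[q_1]-[e_0]$. The image of $q_1$ in $M_2(C(X))$ has rank one at every point, so (1) holds. Also $(\eta_g)_*(b)=[q_g]-[e_0]$.

Now take $W=S\oplus\bigoplus_gN\in C$. Then
\[
R(W)-e_0=-\diag(p,0)+\sum_{g\in G}(q_g-e_0)\in M_2(J).
\]
So the components of $[R(W)]-[e_0]$ in $K_0(J)=K_0(J_0)\oplus\bigoplus_gK_0(J_g)$ are $-[p]$ and the classes $[q_g]-[e_0]$. The image of this class in $K_0(C)$ is zero, because $v(W)$ has entries in $C$. This proves (2).
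\end{proof}

\subsection{An action on a simple AH algebra of real rank zero}

\begin{prp}\label{prp:simple}
Put $q=d^2+1$. There are a simple unital AH algebra $C$ of real rank zero with base spaces of dimension at most three, an action $\eta$ of $G$ on $C$, and a class $b\in K_0(C;\Z_d)$ such that:
\begin{enumerate}
\item $C$ has a unique tracial state, and it maps $K_0(C)$ isomorphically onto $\Z[1/q]$;
\item $\sum_{g\in G}(\eta_g)_*(b)=\rho([1_C])$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $Y$ be the cone over $G$, a star with $d$ end points $y_g$ on which $G$ acts by left translation. Let $\tau$ be the induced action on
\[
D=\{f\in C(Y,M_d):f(y_g)\in\C1\text{ for all }g\in G\}.
\]
Evaluation at the end points gives an exact sequence $0\to J\to D\to\C^G\to0$.

Compare it with the sequence $0\to J\to C(Y,M_d)\to(M_d)^G\to0$. Since $Y$ is contractible, the second sequence gives $K_0(J)=0$ and $K_1(J)=\Z^G/\Z(1,\dots,1)$, which is torsion free. The inclusion $\C^G\to(M_d)^G$ is multiplication by $d$ in $K$-theory. So the boundary map of the first sequence is $d$ times the quotient map, and it is zero with coefficients in $\Z_d$. As $K_0(J;\Z_d)=0$, we obtain
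\[
K_0(D)=\Z[1_D],\qquad K_0(D;\Z_d)\cong(\Z_d)^G.
\]
The second isomorphism is equivariant and sends $\rho([1_D])$ to $(1,\dots,1)$. The class $b_0$ corresponding to the characteristic function of $\{1\}$ therefore satisfies $\sum_g(\tau_g)_*(b_0)=\rho([1_D])$.

We now form an equivariant direct limit in the manner of Goodearl \cite{Goodearl}. Write $\C^q=\C\oplus(l^2(G)\otimes\C^d)$. Let $r$ be the projection onto the first summand, and let $u_g=1\oplus(\ell_g\otimes1)$. Choose a dense sequence $(t_k)_{k\ge0}$ in $Y$, and define injective unital homomorphisms $\varphi_k\colon D\to D\otimes M_q$ by
\[
\varphi_k(f)=f\otimes r+1\otimes\sum_{g\in G}e_{g,g}\otimes f(gt_k).
\]
Then $\varphi_k\circ\tau_g=(\tau_g\otimes\Ad u_g)\circ\varphi_k$. Let $C$ be the limit of the algebras $C_k=D\otimes M_q^{\otimes k}$, $k\ge0$, under the maps $\varphi_k\otimes\mathrm{id}$. The actions $\tau\otimes(\Ad u)^{\otimes k}$ induce an action $\eta$ on $C$. The image $b$ of $b_0$ satisfies (2).

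For $l>k$, the image in $C_l$ of $f\in C_k$ is the orthogonal sum of a copy of $f$ and an element of $1\otimes M_q^{\otimes l}$. The copy of $f$ is supported under a projection of trace $q^{k-l}$. So any two tracial states of $C$ agree on $f$. If $f\ne0$, then $f(t_l)\ne0$ for some $l\ge k$, and the ideal generated by $f$ contains $1\otimes M_q^{\otimes(l+1)}$. Hence $C$ is simple. Since $K_0(C_k)=\Z$ and the connecting maps are multiplication by $q$, we get (1), and $K_0(C)=\Z[1/q]$ has its usual order.

The algebra $C$ has nuclear dimension at most one and satisfies the UCT. By \cite[Theorem 4.18]{EG}, there is a simple unital AH algebra $C'$ of real rank zero, with base spaces of dimension at most three, which has the same scaled ordered $K_0$-group and the same $K_1$-group as $C$. Since $C'$ has real rank zero and its $K_0$-group has a unique state, it has a unique tracial state. Separable simple unital infinite dimensional $C^*$-algebras of finite nuclear dimension satisfying the UCT are classified by the Elliott invariant \cite[Corollary D]{TWW}. Hence $C\cong C'$.
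\end{proof}

\section{Permanence properties of inclusions with the Rohlin property}\label{sec:main}

We begin with the positive result.

\begin{thm}\label{thm:local}
Let $\mathcal C$ be any class of unital $C^*$-algebras which is closed under isomorphisms and nonzero corners. Let $A\supset P$ be an inclusion of unital $C^*$-algebras with the Rohlin property. If $A$ is locally $\mathcal C$, then so is $P$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:corner} it is enough to show that each nonzero corner $fAf$ is locally $\mathcal C$. Given a finite set $\Omega\subset fAf$, choose a unital subalgebra $T\subset A$ in $\mathcal C$ which nearly contains $\Omega\cup\{f\}$. There are a projection $f'\in T$ close to $f$ and a unitary $u\in A$ close to $1$ with $uf'u^*=f$. Then $uf'Tf'u^*$ is a unital subalgebra of $fAf$ in $\mathcal C$. It nearly contains $\Omega$, with an error tending to zero with that of the original approximation.
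\end{proof}

In \cite{OKT} and \cite{OP} local approximation is formulated with homomorphic images. A \emph{unital local $\mathcal C$-algebra} is a separable unital algebra which is locally approximated by unital homomorphic images of algebras in the finite saturation of $\mathcal C$. The finite saturation is the closure of $\mathcal C$ under isomorphisms, finite direct sums, matrix algebras and corners.

Flexibility of $\mathcal C$ consists of two conditions. One is that corners of matrix algebras over members of $\mathcal C$ are semiprojective and finitely generated. The other is that $\mathcal C$ has \emph{approximate quotients}: every ideal of every $T\in\mathcal C$ is the closure of an increasing union of ideals $I_n$ with $T/I_n$ in the finite saturation. Part (2) below removes the first condition from \cite[Theorem 5.7]{OKT}.

\begin{cor}
Let $A\supset P$ be an inclusion with the Rohlin property.
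\begin{enumerate}
\item Local approximation by each of the following classes passes from $A$ to $P$: homogeneous blocks, with or without a fixed bound on the dimension of the base space; subhomogeneous algebras; type I algebras; residually finite dimensional algebras.
\item Let $\mathcal C$ be a class of separable unital $C^*$-algebras with approximate quotients. If $A$ is a unital local $\mathcal C$-algebra, then so is $P$.
\end{enumerate}
\end{cor}

\begin{proof}
The classes in (1) are closed under corners. In (2), every nonzero corner of $A$ is a unital local $\mathcal C$-algebra by \cite[Lemma 1.6(5)]{OP}, and Theorem \ref{thm:corner} applies.
\end{proof}

For a flexible class, local approximation implies a direct limit decomposition \cite[Proposition 1.7]{OP}. The next theorem shows that in general $P$ does not inherit such a decomposition, even if we allow arbitrary subhomogeneous building blocks for $P$.

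\begin{thm}\label{thm:ASH}
Let $G$ be a nontrivial finite group. There is an action $\alpha$ of $G$ with the Rohlin property on a unital type I AH algebra $A$, with base spaces of dimension at most two, such that neither $A^\alpha$ nor $A\rtimes_\alpha G$ is ASH. The inclusion $A\supset A^\alpha$ has the Rohlin property and index $|G|$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:action} to the pair $(C,\eta)$ of Proposition \ref{prp:toeplitz}. The algebra $A=C\otimes F$ is of type I, and it is the direct limit of the algebras $(M_k\oplus C(X))\otimes F_k$. Since corners of ASH algebras are ASH, it remains to show that $P=P(C,\eta)$ is not ASH.

Suppose that $P$ is the closure of an increasing union of unital subhomogeneous subalgebras $T_k$. Choose $k$ such that the class $b$ of Proposition \ref{prp:toeplitz} is the image of some $x\in K_0(T)$, where $T=\kappa_\infty(T_k)\subset C$. Let $r$ bound the dimensions of the irreducible representations of $T_k$.

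\emph{Step 1. There are $m\in\Z$ and $x'\in I(T)$ whose image in $K_0(C)$ is $b+m[p]$.}

The ideal $L=T\cap\K$ is a subhomogeneous algebra of compact operators. So it is a $c_0$-direct sum of matrix algebras $L_i$. Let $p_i$ be a minimal projection of $L_i$. Let $\omega_i$ be the irreducible representation of $T$ which extends the coordinate map $L\to L_i$.

Every other irreducible representation of $T$ factors, up to equivalence, through $T/L\subset C(X)$. It is therefore evaluation at a point of $X$, and it vanishes on $x$ by Proposition \ref{prp:toeplitz}(1). Thus the image of $x$ lies in $I(T/L)$.

If there are infinitely many indices $i$, then $\|\omega_i(a)\|\to0$ for $a\in L$. Lemma \ref{lem:limit} then shows that the integers $m_i=(\omega_i)_*(x)$ tend to $0$. So in any case only finitely many $m_i$ are nonzero. Put
\[
x'=x-\sum_im_i[p_i].
\]
Since $(\omega_j)_*[p_i]=\delta_{ij}$ and $p_i\in L$, we have $x'\in I(T)$. Each $p_i$ has finite rank on $H$, so its class in $K_0(C)$ is a multiple of $[p]$. This completes Step 1.

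\emph{Step 2. For all large $n$ there is $y_n\in I(\kappa_n(T_k))$ whose image in $K_0(C\otimes M_d)$ is $(1+md)[p]$.}

Write $x'=[e]-[f]$ with projections $e,f\in M_s(T)$. Lift them to self-adjoint elements $a,a'\in M_s(T_k)$. By \eqref{eq:theta}, $\kappa_n(a)\to\theta(e)$ and $\kappa_n(a')\to\theta(f)$. Functional calculus gives, for large $n$, projections $e_n,f_n\in M_s(\kappa_n(T_k))$ with
\[
\|e_n-\kappa_n(a)\|\to0,\qquad\|f_n-\kappa_n(a')\|\to0.
\]
Put $y_n=[e_n]-[f_n]$. By \eqref{eq:theta} and Proposition \ref{prp:toeplitz}(2), for large $n$ the image of $y_n$ is
\[
\theta_*(b+m[p])=\sum_{g\in G}(\eta_g)_*(b)+md[p]=(1+md)[p].
\]

Suppose that $y_n\notin I(\kappa_n(T_k))$ for infinitely many $n$. For these $n$ choose an irreducible representation $\pi_n$ of $\kappa_n(T_k)$ with $|\Tr\pi_n(e_n-f_n)|\ge1$. The dimensions of the $\pi_n$ are at most $r$, so
\[
\liminf_n|\Tr\pi_n(\kappa_n(a-a'))|\ge1.
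\]
On the other hand, the representations $\pi_n\circ\kappa_n$ of $T_k$ tend pointwise to zero on $T_k\cap\ker\kappa_\infty$, by \eqref{eq:theta}. The quotient of $T_k$ by this ideal is $T$, and $x'\in I(T)$. This contradicts Lemma \ref{lem:limit}, and completes Step 2.

\emph{Step 3.} Fix one large $n$. The subhomogeneous algebras $\kappa_n(T_l)$ increase with $l$ and have dense union in $C\otimes M_d$. By continuity of $K_0$, there are $l\ge k$ and a projection $p'\in\kappa_n(T_l)$, equivalent in $C\otimes M_d$ to $p\otimes e_{1,1}$, such that the image of $y_n$ in $K_0(\kappa_n(T_l))$ equals $(1+md)[p']$. Hence $(1+md)[p']\in I(\kappa_n(T_l))$.

Since $p'\ne0$, some irreducible representation $\omega$ of $\kappa_n(T_l)$ has $\omega(p')\ne0$. This representation is finite dimensional, so
\[
(1+md)\operatorname{rank}\omega(p')=0.
\]
Thus $1+md=0$, which is impossible because $m\in\Z$ and $d\ge2$.
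\end{proof}

\begin{cor}\label{cor:ASH}
There is a separable unital type I $C^*$-algebra which is a countable direct limit of AH algebras but is not ASH. In particular, a separable locally subhomogeneous $C^*$-algebra need not be ASH, and the class of ASH algebras is not closed under countable direct limits.
\end{cor}

\begin{proof}
Take $A^\alpha$ from Theorem \ref{thm:ASH}, and use Proposition \ref{prp:action}(3).
\end{proof}

\begin{rmk}\label{rmk:dim}
The dimension two in Theorem \ref{thm:ASH} is optimal. By \cite[Theorem B and Section 2.1]{ENST}, a separable unital subhomogeneous algebra of topological dimension at most one is locally approximated by one dimensional noncommutative CW complexes. These form a flexible class \cite{OP}. So if $A\supset P$ has the Rohlin property and $A$ is a direct limit of such subhomogeneous algebras, then so is $P$, by \cite[Theorem 5.7]{OKT} and \cite[Proposition 1.7]{OP}.

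Consequently, the class of separable unital direct limits of subhomogeneous algebras of topological dimension at most $m$ is closed under inclusions with the Rohlin property if and only if $m\le1$.
\end{rmk}

The algebra in Theorem \ref{thm:ASH} does not have real rank zero. The next theorem shows that adding this assumption does not restore the AH property.

\begin{thm}\label{thm:RR0}
Let $G$ be a nontrivial finite group. There is an action $\alpha$ of $G$ with the Rohlin property on a unital AH algebra $A$ of real rank zero, with base spaces of dimension at most three, such that neither $A^\alpha$ nor $A\rtimes_\alpha G$ is AH. The inclusion $A\supset A^\alpha$ has the Rohlin property and index $|G|$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:action} to the pair $(C,\eta)$ of Proposition \ref{prp:simple}. Since $F$ is AF, the algebra $A=C\otimes F$ has the stated properties. It remains to show that $P=P(C,\eta)$ is not AH.

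Suppose that $P$ is the closure of an increasing union of unital homogeneous blocks $T_k$. Since $\kappa_\infty$ has a section, the class $b$ lifts to $K_0(P;\Z_d)$, and hence to some $K_0(T_k;\Z_d)$. By Lemma \ref{lem:block}(1), there are $y\in I(T_k;\Z_d)$ and $x_0\in K_0(C)$ with
\[
(\kappa_\infty)_*(y)=b-\rho(x_0).
\]

The convergence in \eqref{eq:theta} persists after tensoring with $\mathcal O_{d+1}$. The action on $K_0(C)$ is trivial by Proposition \ref{prp:simple}(1). So, for large $n$,
\[
(\kappa_n)_*(y)=\sum_{g\in G}(\eta_g)_*(b-\rho(x_0))=\rho([1_C])-d\rho(x_0)=\rho([1_C]).
\]

Fix such an $n$. The homogeneous blocks $\kappa_n(T_l)$ have dense union in $C\otimes M_d$. So there are $l\ge k$ and $x\in K_0(\kappa_n(T_l))$ such that $x$ maps to $[1_C]$ and $\rho(x)$ is the image of $y$ in $K_0(\kappa_n(T_l);\Z_d)$. In particular, $\rho(x)\in I(\kappa_n(T_l);\Z_d)$.

By Lemma \ref{lem:block}(2), $x=dx'+x''$ with $x''\in I(\kappa_n(T_l))$. By Lemma \ref{lem:block}(3) and Proposition \ref{prp:simple}(1), the image of $x''$ in $K_0(C)$ is zero. Hence $1\in d\,\Z[1/q]$. This is impossible, because $d\ge2$ is prime to $q=d^2+1$.
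\end{proof}

\begin{rmk}
The algebras $A$ in Theorems \ref{thm:ASH} and \ref{thm:RR0} are not simple, and both proofs use the quotient maps $\kappa_n$. We have not been able to decide whether the AH or ASH property passes from $A$ to $P$ when $A$ is simple and its dimension growth is unrestricted.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BS} S.~Barlak and G.~Szab\'o, \emph{Sequentially split $*$-homomorphisms between $C^*$-algebras}, Internat. J. Math. \textbf{27} (2016), 1650105.

\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas and P.~A.~Fillmore, \emph{Unitary equivalence modulo the compact operators and extensions of $C^*$-algebras}, Lecture Notes in Math. \textbf{345}, Springer, 1973, 58--128.

\bibitem{DE} M.~Dadarlat and S.~Eilers, \emph{Approximate homogeneity is not a local property}, J. Reine Angew. Math. \textbf{507} (1999), 1--13.

\bibitem{EG} G.~A.~Elliott and G.~Gong, \emph{On the classification of $C^*$-algebras of real rank zero, II}, Ann. of Math. \textbf{144} (1996), 497--610.

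\bibitem{ENST} G.~A.~Elliott, Z.~Niu, L.~Santiago and A.~Tikuisis, \emph{Decomposition rank of approximately subhomogeneous $C^*$-algebras}, arXiv:1505.06100.

\bibitem{Gardella} E.~Gardella, \emph{Crossed products by compact group actions with the Rokhlin property}, J. Noncommut. Geom. \textbf{11} (2017), 1593--1626.

\bibitem{Goodearl} K.~R.~Goodearl, \emph{Notes on a class of simple $C^*$-algebras with real rank zero}, Publ. Mat. \textbf{36} (1992), 637--654.

\bibitem{Izumi} M.~Izumi, \emph{Finite group actions on $C^*$-algebras with the Rohlin property, I}, Duke Math. J. \textbf{122} (2004), 233--280.

\bibitem{LZ} Z.~Liu and T.~Zhang, \emph{Approximate subhomogeneity in extensions of $C^*$-algebras of real rank zero}, arXiv:2611.41783.

\bibitem{Loring} T.~A.~Loring, \emph{$K$-theory and asymptotically commuting matrices}, Canad. J. Math. \textbf{40} (1988), 197--216.

\bibitem{OKT} H.~Osaka, K.~Kodaka and T.~Teruya, \emph{The Rohlin property for inclusions of $C^*$-algebras with a finite Watatani index}, Contemp. Math. \textbf{503} (2009), 177--195; arXiv:1001.4314.

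\bibitem{OP} H.~Osaka and N.~C.~Phillips, \emph{Crossed products by finite group actions with the Rokhlin property}, Math. Z. \textbf{270} (2012), 19--42; arXiv:0704.3651.

\bibitem{Santiago} L.~Santiago, \emph{Crossed product by actions of finite groups with the Rokhlin property}, arXiv:1401.6852.

\bibitem{TWW} A.~Tikuisis, S.~White and W.~Winter, \emph{Quasidiagonality of nuclear $C^*$-algebras}, Ann. of Math. \textbf{185} (2017), 229--284.

\bibitem{Watatani} Y.~Watatani, \emph{Index for $C^*$-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\end{thebibliography}

\end{document}
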